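\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\id}{id}

\title{Normal forms for non-autonomous ODEs in graded Fr\'echet spaces,
via a Green's kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the normal form theorem of Hochs and Roberts. That
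theorem separates the centre, stable and unstable variables of a nonlinear,
non-autonomous ODE in a graded Fr\'echet space, modulo a residual of
prescribed order. We remove all unwanted terms of a given degree at once, by
convolution with an explicit kernel. One elementary inequality for multilinear
maps gives both the decay of this kernel and the convergence of the monomial
expansions. The proof needs a smaller spectral gap than the original one, and
no condition on the growth of the nonlinearity in time.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Invariant manifolds of a differential equation are easy to describe in
coordinates that separate its centre, stable and unstable variables. The
backward theory of Roberts~\cite{Roberts} constructs such coordinates for an
equation that agrees with a given one to high order. Hochs and
Roberts~\cite{HR} extended the construction to equations
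\begin{equation}\label{eq:ode}
\dot x(t)=Ax(t)+f(t,x(t))
\end{equation}
in graded Fr\'echet spaces. There both $A$ and $f$ may lose derivatives, and
$A$ need not generate a semigroup in either direction of time.

Their proof \cite[Sections 3--7]{HR}, the only one known to us, solves a scalar
equation for each of infinitely many monomials and then sums the solutions. For
the summation it develops compact polynomials and compact differentiability,
using the approximation property and Schauder bases of spaces of multilinear
maps. Our purpose is to replace this theory by a direct estimate.

\subsection{Results}

We prove the main theorem of~\cite{HR}, Theorem~2.17, in the sharper form that
it takes in Theorem~7.9 of that paper. (Numbers refer to the arXiv version.)

\begin{theorem}[Normal form theorem, informal version]
If the spectral gap of $A$ is large enough in relation to $p$, then a
time-dependent polynomial substitution $x=\xi_p(t,X)$, tangent to the identity,
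turns~\eqref{eq:ode} into $\dot X=AX+F_p(t,X)$, modulo terms of order~$p$.
Every term in the stable component of $F_p$ contains a stable variable, and
every term in its unstable component contains an unstable variable. Every term
in its centre component contains both kinds of variable or neither.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}.
Remarks~\ref{rem:compare} and~\ref{rem:conventions} compare it with~\cite{HR}.

\subsection{Ingredients of the proof}

We keep the classical induction on the degree, and we remove the same terms as
\cite{HR,Roberts}. The simplification is in the linear equation that must be
solved at each step, the \emph{homological equation}.

\subsubsection{A Green's kernel}

Let $P_c$, $P_{cs}$ and $P_{cu}$ be the centre, centre-stable and
centre-unstable projections. The unwanted terms of a polynomial $a$ add up to
\[
\bigl[P_{cs}a(P_{cu}v)-P_ca(P_cv)\bigr]+\bigl[P_{cu}a(P_{cs}v)-P_ca(P_cv)\bigr].
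\]
Although $e^{\sigma A}$ need not exist, the first bracket can be conjugated by
it for $\sigma>0$, and the second for $\sigma<0$. The results decay
exponentially in operator norm, and so form a Green's kernel. This avoids
summing the scalar solutions.

Such Lyapunov--Perron integrals are a familiar tool. They are used for
finite-dimensional non-autonomous normal forms by Siegmund~\cite{Siegmund} and
Zhang~\cite{Zhang}, and for Taylor coefficients of integral manifolds by
P\"otzsche and Rasmussen~\cite{PR}. Our observation is that the grouping above
makes them work for unbounded~$A$, between any two norms of the grading.

\subsubsection{Truncation}

In a compactly nested sequence of spaces, projection to the first $N$ modes
converges to the identity in operator norm, after a loss of regularity. The
inequality that bounds the kernel then shows that every polynomial is the limit
of its truncations. This gives compactness and the monomial expansions, for
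which we use a version of the square ordering~\cite{GG,GR}. It also lets us
allow arbitrary growth in time, by Mittag-Leffler's device of subtracting
homogeneous solutions from the terms of a series.

\subsection{Outline of this paper}

Section~\ref{sec:results} states the theorem. The whole proof is in
Sections~\ref{sec:poly}--\ref{sec:transform}; it uses no result of~\cite{HR}.
Section~\ref{sec:example} works out an example. Appendix~\ref{app} explains
some features of the statement, and is not needed for the proof.

\subsection{Notation and conventions}

The scalar field is $\R$ or $\C$. Derivatives in the space variable are linear
over this field, and are denoted by~$D$. We fix an open interval $I\ni0$.

For Banach spaces $V$ and $W$, let $\Pol^n(V,W)$ be the Banach space of maps
$a(v)=\check a(v,\dots,v)$, where $\check a$ is bounded, symmetric and
$n$-linear, with the norm $\|a\|:=\|\check a\|$. Such a polynomial is
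\emph{compact} if $\check a$ belongs to
$\cK(V,\cK(V,\dots,\cK(V,W)\cdots))$, where $\cK$ denotes compact operators.
The compact polynomials form a closed subspace. For linear maps $B$ and $C$, we
write $BaC$ for the polynomial $v\mapsto Ba(Cv)$.

\section{Preliminaries and results}\label{sec:results}

\subsection{Maps on graded Fr\'echet spaces}\label{sec:maps}

A sequence $V_1\supset V_2\supset\cdots$ of Banach spaces is \emph{nested} if
the inclusions are bounded and $V_\infty:=\bigcap_kV_k$ is dense in each~$V_k$.
It is \emph{compactly nested} if, moreover, each $V_l$ contains some $V_k$
compactly. Two nested sequences are \emph{comparable} if each space of either
sequence lies between two spaces of the other, with bounded inclusions.

As in~\cite{HR}, properties of maps on $V_\infty$ are defined by one rule:
\begin{quote}
for every $l$ there is a $k$ such that the property holds, after continuous
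extension, from $V_k$ to $V_l$.
\end{quote}
The index $k$ is independent of time, and may always be increased. The rule
defines bounded operators, (compact) homogeneous polynomials, and $C^r$ maps
$g\colon I\times V_\infty\to V_\infty$. A map is \emph{smooth} if it is $C^r$
for every~$r$; here $k$ may depend on~$r$. The rule also defines the following
notions.
\begin{itemize}
\item We write $g=\cO(n)$ if $\|g(t,v)\|_{V_l}=O(\|v\|_{V_k}^n)$ as $v\to0$ in
$V_k$, locally uniformly in~$t$.
\item A sequence of time-dependent polynomials \emph{converges} if it does so
in $\Pol^n(V_k,V_l)$, locally uniformly in~$t$. It converges
\emph{differentiably in $t$} if each of its time derivatives converges too.
\item A time-dependent polynomial is \emph{tempered} if its norm in
$\Pol^n(V_k,V_l)$ is bounded on $I$ by a polynomial in~$|t|$.
\end{itemize}
Compositions of smooth maps are smooth, and compositions of tempered
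polynomials are tempered: choose the indices successively, starting from the
outermost map.

\subsection{Setup and goal}\label{sec:setup}

Let $\{V_k\}$ be compactly nested, with $V_1$ a Hilbert space. Let $A$ be a
bounded operator on $V_\infty$, and let $f\colon I\times V_\infty\to V_\infty$
be smooth, with $f=\cO(2)$. We assume that $V_1$ has an orthonormal basis
$\{e_j\}_{j\in\N}\subset V_\infty$ with $Ae_j=\alpha_je_j$. We also assume that
$\{V_k\}$ is comparable to a nested sequence of Hilbert spaces $W_k$, in each
of which $\{e_j\}$ is an orthogonal basis.

Let $0\le\alpha<\tilde\mu<\min(\beta,\gamma)$, and suppose that $\N$ is the
union of
\[
J_c:=\{j:|\Re\alpha_j|\le\alpha\},\quad
J_s:=\{j:\Re\alpha_j\le-\beta\},\quad
J_u:=\{j:\Re\alpha_j\ge\gamma\}.
\]
Let $P_c,P_s,P_u$ be the corresponding orthogonal projections in $V_1$, and put
$P_{cs}:=P_c+P_s$ and $P_{cu}:=P_c+P_u$. We write $v_j$ for the $e_j$-coordinate
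of~$v$. For a finitely supported multi-index $q$, we put
$v^q:=\prod_jv_j^{q_j}$, and let $q^s$ and $q^u$ be the restrictions of $q$ to
$J_s$ and~$J_u$.

Series of monomials are summed degree by degree. In degree $n$ we write
$v^q=v_{i_1}\cdots v_{i_n}$ with $i_1\ge\dots\ge i_n$, and list the terms in
the lexicographic order of $(i_1,\dots,i_n)$. Our goal is a nonlinearity of the
following kind.

\begin{definition}[{\cite[Definition 2.7]{HR}}]\label{def:separate}
A smooth map $F\colon I\times V_\infty\to V_\infty$, polynomial in its second
entry, \emph{separates invariant subspaces} if
\begin{gather*}
P_sF(t,v)=\sum_{q^s\ne0}F_s^q(t)v^q,\qquad
P_uF(t,v)=\sum_{q^u\ne0}F_u^q(t)v^q,\\
P_cF(t,v)=\sum_{q^s=q^u=0\ \text{or}\ q^s\ne0\ne q^u}F_c^q(t)v^q,
\end{gather*}
where the coefficients are smooth maps $I\to V_\infty$ and the series converge
differentiably in~$t$.
\end{definition}

\subsection{Main result: an approximate normal form}

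An integral $\int_{\sigma_0}^\infty e^{-\mu\sigma}u(\sigma)\,d\sigma$ is called
\emph{$\tilde\mu$-regular} if $\Re\mu>\tilde\mu$ and $u$ grows at most
polynomially. In such integrals, functions on $I$ are extended by zero; compare
\cite[Definition~7.2]{HR}.

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:setup}, let $p\ge2$ be an integer with
\[
\min(\beta,\gamma)-(p-1)\alpha>\tilde\mu.
\]
Then there are smooth maps $\xi_p,F_p\colon I\times V_\infty\to V_\infty$ with
the following properties.
\begin{enumerate}
\item[(a)] Both $\xi_p-\id$ and $F_p$ are sums of compact homogeneous
polynomials of degrees $2,\dots,p-1$. In particular, $D\xi_p(t,0)=\id$ and
$F_p=\cO(2)$.
\item[(b)] The map $F_p$ separates invariant subspaces.
\item[(c)] The residual
\begin{equation}\label{eq:residual}
R_p:=\partial_t\xi_p+(D\xi_p)(Av+F_p)-A\xi_p-f(t,\xi_p)
\end{equation}
is smooth, and $R_p=\cO(p)$. For every smooth solution $X$ of
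$\dot X=AX+F_p(t,X)$, the curve $x(t):=\xi_p(t,X(t))$ satisfies
\[
\dot x(t)=Ax(t)+f(t,x(t))+R_p(t,X(t)).
\]
\item[(d)] All integrals in the construction of the coefficients of $\xi_p$ are
$\tilde\mu$-regular.
\end{enumerate}
If the Taylor terms of $f$ at $v=0$ of degrees less than $p$ are tempered, then
the homogeneous parts of $\xi_p$ and $F_p$ are tempered as well.
\end{theorem}

\begin{remark}\label{rem:compare}
Statements (a)--(d) contain the conclusions of \cite[Theorems 2.17
and~7.9]{HR}. Those theorems assume the gap condition with $p+1$ in place of
$p-1$. They also assume that $f(t,v)$ and its time derivatives grow at most
polynomially for each fixed~$v$. When the Taylor terms of $f$ are tempered, our
maps have exactly the coefficients prescribed in \cite[Section~7.2]{HR}. The
pointwise growth assumption does not guarantee that those coefficients exist
(Example~\ref{ex:growth}), which is why we treat arbitrary growth.
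\end{remark}

\begin{remark}\label{rem:conventions}
We have made two points explicit. First, the $e_j$ span a dense subspace of
each~$W_k$. This is not mentioned in \cite[Section~2.2]{HR}, but it is assumed
in \cite[Section~5.3]{HR}, on which the proof there rests, and it cannot be
omitted (Example~\ref{ex:dense}). Second, we have fixed an order of summation.
The unconditional convergence asserted in the auxiliary results
\cite[Lemma~4.9 and Corollary~5.13]{HR} does not hold in general
(Example~\ref{ex:order}), and we do not use it.
\end{remark}

\section{Polynomials and their truncations}\label{sec:poly}

The notions of Section~\ref{sec:maps}, including compact nesting, are the same
for comparable sequences, as one sees by composing with inclusions. So we work
with the spaces~$W_k$. After discarding finitely many of them, we have
$W_1\subset V_1$. An expansion in the $e_j$ that converges in $W_k$ then
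converges in $V_1$, so its coefficients are the~$v_j$, and
\[
\|v\|_{W_k}^2=\sum_j|v_j|^2\|e_j\|_{W_k}^2 .
\]
Hence \emph{the norm of a diagonal operator on any $W_k$ is the supremum of the
moduli of its entries}. We write $\|\cdot\|_{k,l}$ for the norm of
$\Pol^n(W_k,W_l)$.

\subsection{Taylor terms}

Let $\cP_n^r$ be the space of time-dependent homogeneous polynomials $a$ of
degree $n$ on $V_\infty$ such that for every $l$ there is a $k$ with
$a\in C^r(I,\Pol^n(W_k,W_l))$. Put $\cP_n:=\bigcap_r\cP_n^r$. Its elements are
smooth maps on $I\times V_\infty$.

\begin{lemma}\label{lem:taylor}
Let $R\colon I\times V_\infty\to V_\infty$ be smooth. Suppose that
$\|R(t,\varepsilon v)\|_{W_1}=O(\varepsilon^n)$ as $\varepsilon\downarrow0$,
for each fixed $t$ and~$v$. Then $R=\cO(n)$, and $R+a=\cO(n+1)$ for some
$a\in\cP_n$.
\end{lemma}

\begin{proof}
Put $\check a(t):=-D^nR(t,0)/n!$. Given $l$ and $r\ge1$, choose $k$ with
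$R\in C^{n+r}(I\times W_k,W_l)$. Then $a\in C^r(I,\Pol^n(W_k,W_l))$. The
hypothesis and polarisation give $D^mR(t,0)=0$ for $m<n$. For compact
$J\subset I$, the continuous map $D^{n+1}R$ is bounded on the product of $J$
and a small ball about zero. Now apply Taylor's theorem.
\end{proof}

\subsection{An inequality, and truncation}

\begin{lemma}\label{lem:telescope}
Let $a\in\Pol^n(V,W)$. Let $B,B'\colon W\to W'$ and $C,C'\colon V'\to V$ be
operators of norm at most $M$, with $\|B-B'\|\le\varepsilon$ and
$\|C-C'\|\le\varepsilon$. Then
\[
\|BaC-B'aC'\|\le(n+1)M^n\varepsilon\|a\|.
\]
\end{lemma}

\begin{proof}
In $B\check a(C\,\cdot\,,\dots,C\,\cdot\,)$, replace the $n+1$ operators one at
a time.
\end{proof}

For $v^q=v_{i_1}\cdots v_{i_n}$, the \emph{coefficient} of $v^q$ in $a$ is
$a^q:=\frac{n!}{q!}\check a(e_{i_1},\dots,e_{i_n})$. Its coordinates $a^q_j$
are continuous linear functionals of $a\in\Pol^n(W_k,W_l)$. They determine $a$,
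because the $e_j$ have dense span. Let $\Pi_N$ be the projection to the first
$N$ coordinates. The \emph{truncation} $\Pi_Na\Pi_N$ has only finitely many
nonzero scalar coefficients.

\begin{lemma}\label{lem:truncate}
Let $a\in\cP_n$. Both the sequence $\Pi_Na\Pi_N$ and the series $\sum_qa^qv^q$
converge to $a$, differentiably in~$t$. In particular, each $a(t)$ is compact.
\end{lemma}

\begin{proof}
Time derivatives of $a$ again lie in $\cP_n$, so it suffices to prove locally
uniform convergence. Given $l$, choose $l'$, $k'$ and $k$ in turn such that
$W_{l'}\subset W_l$ is compact, $a\in C(I,\Pol^n(W_{k'},W_{l'}))$, and
$W_k\subset W_{k'}$ is compact. The contractions $\Pi_N$ converge strongly to
the identity, hence uniformly on compact sets. So they converge in operator
norm to the two compact inclusions. Lemma~\ref{lem:telescope} now gives
\[
\|a(t)-\Pi_Na(t)\Pi_N\|_{k,l}+\|a(t)-a(t)\Pi_N\|_{k,l}
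\le\varepsilon_N\|a(t)\|_{k',l'},\qquad\varepsilon_N\to0.
\]

For the series, put $E_i:=\Pi_i-\Pi_{i-1}$. Group the terms that precede
$(i_1,\dots,i_n)$ by the number $m$ of initial indices they share with it.
Their sum is
\[
a(\Pi_{i_1-1}v)+\sum_{m=1}^{n-1}\kappa_m\,
\check a(E_{i_1}v,\dots,E_{i_m}v,\Pi_{i_{m+1}-1}v,\dots,\Pi_{i_{m+1}-1}v),
\]
with multinomial coefficients $\kappa_m\le n!$. As $i_1\to\infty$, the first
term tends to~$a$. The others tend to zero, because $E_{i_1}\to0$ in norm as an
operator $W_k\to W_{k'}$.
\end{proof}

\section{The homological equation}\label{sec:homological}

For a homogeneous polynomial $h$ of degree $n$, put
\[
(Lh)(v):=Dh(v)Av-Ah(v)=n\check h(Av,v,\dots,v)-Ah(v).
\]
Since $A$ is bounded on $V_\infty$, the operator $L$ maps each $\cP_n^r$ to
itself. On coefficients it acts by
\[
(Lh)^q_j=\mu^q_jh^q_j,\qquad\text{where }\mu^q_j:=\sum_iq_i\alpha_i-\alpha_j .
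\]

\begin{proposition}\label{prop:homological}
Suppose that $\min(\beta,\gamma)-n\alpha>\tilde\mu$. For every $a\in\cP_n$
there are $h,g\in\cP_n$ such that $g$ separates invariant subspaces and
\[
\partial_th+Lh+g=a .
\]
The coefficients of $h$ are constructed using only $\tilde\mu$-regular
integrals. If $a$ is tempered, then so are $h$ and~$g$.
\end{proposition}

We prove this in Section~\ref{sec:solve}, after introducing the kernel. Fix a
finite $\nu\le\min(\beta,\gamma)$ with $\delta:=\nu-n\alpha>\tilde\mu$.

\subsection{The kernel}

Let $\Lambda_0$ be the set of pairs $(q,j)$ with $q^s=q^u=0$ and $j\in J_c$.
The monomials $v^qe_j$ that Definition~\ref{def:separate} excludes are exactly
those indexed by the two disjoint sets
\begin{align*}
\Lambda_+&:=\{(q,j):q^s=0,\ j\notin J_u\}\setminus\Lambda_0,\\
\Lambda_-&:=\{(q,j):q^u=0,\ j\notin J_s\}\setminus\Lambda_0.
\end{align*}
The polynomial
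\[
Qa:=(P_{cs}aP_{cu}-P_caP_c)+(P_{cu}aP_{cs}-P_caP_c)
\]
has the same coefficients as $a$ on $\Lambda_+\cup\Lambda_-$, and its other
coefficients vanish.

If $P$ is one of our spectral projections, let $P^\sigma$ be the diagonal
operator with $P^\sigma e_j=e^{\sigma\alpha_j}Pe_j$. Define
\begin{equation}\label{eq:kernel}
K_\sigma a:=
\begin{cases}
P_{cs}^{\sigma}\,a\,P_{cu}^{-\sigma}-P_c^{\sigma}\,a\,P_c^{-\sigma}
&\text{if }\sigma>0,\\[2pt]
P_c^{\sigma}\,a\,P_c^{-\sigma}-P_{cu}^{\sigma}\,a\,P_{cs}^{-\sigma}
&\text{if }\sigma<0.
\end{cases}
\end{equation}
Thus, for $\pm\sigma>0$, the coefficient $(K_\sigma a)^q_j$ equals
$\pm e^{-\sigma\mu^q_j}a^q_j$ on $\Lambda_\pm$, and is zero elsewhere.

\begin{lemma}\label{lem:kernel}
For all $k$ and $l$, all $a\in\Pol^n(W_k,W_l)$ and all $\sigma\ne0$,
\[
\|K_\sigma a\|_{k,l}\le(n+1)e^{-\delta|\sigma|}\|a\|_{k,l}.
\]
\end{lemma}

\begin{proof}
For $\sigma>0$, the four diagonal operators in~\eqref{eq:kernel} have norm at
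most $e^{\alpha\sigma}$. The differences
$P_{cs}^\sigma-P_c^\sigma=P_s^\sigma$ and
$P_{cu}^{-\sigma}-P_c^{-\sigma}=P_u^{-\sigma}$ have norm at most
$e^{-\nu\sigma}$. Apply Lemma~\ref{lem:telescope}. For $\sigma<0$, interchange
$s$ and~$u$.
\end{proof}

Applied to a single monomial, the lemma shows that $\pm\Re\mu^q_j\ge\delta$ on
$\Lambda_\pm$.

\subsection{Proof of Proposition~\ref{prop:homological}}\label{sec:solve}

Put $g:=a-Qa\in\cP_n$, which is tempered if $a$ is. Its excluded coefficients
vanish. So Lemma~\ref{lem:truncate}, applied to $P_cg$, $P_sg$ and $P_ug$,
shows that $g$ separates invariant subspaces. It remains to solve
\begin{equation}\label{eq:homological}
\partial_th+Lh=Qa .
\end{equation}

\paragraph{Tempered data.}
If $a$ is tempered, we take $h:=Ga$, where
\begin{equation}\label{eq:green}
(Ga)(t):=\int_IK_{t-\tau}\,a(\tau)\,d\tau .
\end{equation}
Fix $l$, and take $k$ large. For $t\ne\tau$ the integrand is a continuous
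function of $(t,\tau)$ with values in $\Pol^n(W_k,W_l)$: this is clear for the
truncations of $a$, and passes to the limit by Lemmas~\ref{lem:truncate}
and~\ref{lem:kernel}. By Lemma~\ref{lem:kernel}, its norm is at most
$Ce^{-\delta|t-\tau|}(1+|\tau|)^d$ for some $C$ and~$d$. So the integral
converges and grows at most polynomially, and it is continuous in $t$ by
dominated convergence. Its values on $V_\infty$ do not depend on $k$ and~$l$.
Hence $h$ is a tempered element of~$\cP_n^0$.

The coefficients of $h$ vanish outside $\Lambda_+\cup\Lambda_-$. On
$\Lambda_\pm$ they are the $\tilde\mu$-regular integrals
\[
h^q_j(t)=\pm\int_0^\infty e^{\mp\sigma\mu^q_j}\,a^q_j(t\mp\sigma)\,d\sigma ,
\]
which satisfy $\dot h^q_j+\mu^q_jh^q_j=a^q_j$ on~$I$. Therefore
\[
h(t)=h(0)+\int_0^t(Qa-Lh)(\tau)\,d\tau ,
\]
since both sides lie in $\cP_n^0$ and have the same coefficients. By this
identity, $h\in\cP_n^r$ implies $h\in\cP_n^{r+1}$. So $h\in\cP_n$,
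and~\eqref{eq:homological} holds.

\paragraph{Other data.}
Let $\{\chi_m\}_{m\in\N}$ be a smooth partition of unity on $I$, with compact
supports that form a locally finite family. By Lemma~\ref{lem:truncate}, for
each $l$ there is a $k_l$ such that the truncations of $a$ converge locally
uniformly in $\|\cdot\|_{k_l,l}$. Choose $N_m$ such that
\[
\|a(t)-\Pi_{N_m}a(t)\Pi_{N_m}\|_{k_l,l}\le1
\quad\text{for all }l\le m\text{ and }t\in\operatorname{supp}\chi_m .
\]
Put $c_m:=\chi_m\Pi_{N_m}a\Pi_{N_m}$ and
$b:=a-\sum_mc_m=\sum_m(\chi_ma-c_m)$. These lie in $\cP_n$, and each $c_m$ is
tempered. So is $b$: in the norm $\|\cdot\|_{k_l,l}$, the terms with $m\ge l$
contribute at most~$1$ in total, and the finitely many others are bounded.

Each $Gc_m$ has finitely many nonzero coefficients. Let $z_m\in\cP_n$ have the
coefficients $e^{-t\mu^q_j}(Gc_m)^q_j(0)$, and set
\[
h:=Gb+\sum_m(Gc_m-z_m).
\]
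The $m$th summand solves the finite-dimensional linear ODE
$\partial_ty+Ly=Qc_m$ with $y(0)=0$. So it vanishes on every interval that
contains $0$ and misses $\operatorname{supp}\chi_m$. Hence the sum is locally
finite, $h\in\cP_n$, and $\partial_th+Lh=Qb+\sum_mQc_m=Qa$. The only integrals
used are those in $Gb$ and $Gc_m$, which are $\tilde\mu$-regular.
\qed

\section{The coordinate transform}\label{sec:transform}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=2,\dots,p$ we construct maps $\xi_n-\id$ and $F_n$ in
$\cP_2\oplus\dots\oplus\cP_{n-1}$, such that $F_n$ separates invariant
subspaces and $R_n=\cO(n)$. Here $R_n$ is defined by~\eqref{eq:residual}, so it
is smooth by the chain rule. We start with $\xi_2=\id$ and $F_2=0$, for which
$R_2=-f=\cO(2)$.

Given $\xi_n$ and $F_n$ with $n<p$, Lemma~\ref{lem:taylor} provides
$a\in\cP_n$ with $R_n+a=\cO(n+1)$. Take $h$ and $g$ from
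Proposition~\ref{prop:homological}, and put
\[
\xi_{n+1}:=\xi_n+h,\qquad F_{n+1}:=F_n+g .
\]
Then $F_{n+1}$ separates invariant subspaces. Substituting
in~\eqref{eq:residual} and using $\partial_th+Lh+g=a$, we find
\[
R_{n+1}=(R_n+a)+(D\xi_n-\id)g+(Dh)F_{n+1}
-\bigl[f(t,\xi_n+h)-f(t,\xi_n)\bigr].
\]
Evaluate this at $(t,\varepsilon v)$. The first three terms are
$O(\varepsilon^{n+1})$, by the choice of $a$ and by counting degrees. So is the
last, by the mean value inequality, because $Df(t,0)=0$,
$\xi_n=O(\varepsilon)$ and $h=O(\varepsilon^n)$. Lemma~\ref{lem:taylor} gives
$R_{n+1}=\cO(n+1)$, which completes the induction.

Compactness in (a) follows from Lemma~\ref{lem:truncate}. The equation for $x$
in (c) is the chain rule, and (d) is part of
Proposition~\ref{prop:homological}.

For the final claim, note that $a$ is the Taylor term of degree $n$ of
$f(t,\xi_n)-(D\xi_n)F_n$, because the other terms of $R_n$ are polynomials of
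lower degree. So $a$ is a finite sum of multilinear compositions of the maps
$D^mf(t,0)$ with $m\le n$ and the homogeneous parts of $\xi_n$ and~$F_n$. If
these are tempered, then so are $a$, $h$ and~$g$.
\end{proof}

\section{Example: periodic PDEs}\label{sec:example}

Let $V_k=W_k$ be the Sobolev space $H^{k-1}$ of a torus, with the Fourier
basis. Let $A$ be a scalar differential operator with constant coefficients.
Let $f(t,u)$ be a polynomial in $u$ and its derivatives, without constant or
linear terms, whose coefficients are smooth functions of~$t$. Since $H^k$ is an
algebra for large $k$, the map $f$ is smooth. So Theorem~\ref{thm:main} applies
whenever $A$ has the required gap.

For instance, consider the equation
\[
\partial_tu=\partial_\theta^2u+u-\tfrac t2(\partial_\theta u)^2
\]
on the circle, from \cite[Section~9]{HR}. The mode $e^{ij\theta}$ has
eigenvalue $1-j^2$. For a central vector $v=X_1e^{i\theta}+X_{-1}e^{-i\theta}$
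we have
\[
f(t,v)=\tfrac t2w-tX_1X_{-1},\qquad
w:=X_1^2e^{2i\theta}+X_{-1}^2e^{-2i\theta}.
\]
The first term is stable, with eigenvalue $-3$, and the second is unstable,
with eigenvalue~$1$. On $I=\R$, formula~\eqref{eq:green} gives
\begin{align*}
\xi_3(t,v)&=v+\frac w2\int_0^\infty e^{-3\sigma}(t-\sigma)\,d\sigma
+X_1X_{-1}\int_0^\infty e^{-\sigma}(t+\sigma)\,d\sigma\\
&=v+\tfrac16\bigl(t-\tfrac13\bigr)w+(t+1)X_1X_{-1}.
\end{align*}
This agrees with the centre manifold computed in \cite[Section~9.1]{HR}.

\appendix

\section{Examples concerning the statement}\label{app}

In these examples the scalars are real. Let $S^k$ be the Hilbert space of
sequences with $\sum_jj^{2k}v_j^2<\infty$. Except in Example~\ref{ex:order}, we
take $Ae_1=0$ and $Ae_j=-e_j$ for $j\ge2$.

\begin{example}[Pointwise growth does not control Taylor terms]
\label{ex:growth}
Take $V_k=S^{k-1}$, $I=\R$ and $f(t,v)=\varphi(e^{t^2}v_1)e_2$, where
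$\varphi\in C_c^\infty(\R)$ and $\varphi(y)=y^2$ near zero. For fixed $v$, the
map $f(\cdot,v)$ has compact support, so the growth assumption of~\cite{HR}
holds. But the quadratic Taylor term is $e^{2t^2}v_1^2e_2$, and the convolution
$\int_0^\infty e^{-\sigma}e^{2(t-\sigma)^2}d\sigma$ diverges.
Theorem~\ref{thm:main} still applies.
\end{example}

\begin{example}[Dense span is needed]\label{ex:dense}
Let $\iota\colon L^2(0,1)\to\ell^2$ be an isometry that sends an orthonormal
basis to vectors with disjoint supports, none of them in~$S^1$. Its range meets
$S^1$ only in zero. Put $V_1:=\ell^2$, and for $k\ge2$ give
$V_k:=S^k\oplus\iota H_0^k(0,1)$ the Hilbert direct sum norm. Extend $A$ by
$A\iota u:=-\iota u'$. Let $I=\R$ and $f(t,v):=v_1^2\,\iota\varphi$, where
$\varphi\in C_c^\infty(0,1)$ has nonzero integral. All assumptions hold with
$W_k=V_k$, except that the orthogonal vectors $e_j$ do not have dense span for
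$k\ge2$.

Suppose that $\xi_3=\id+h$ and $F_3$ were as in Theorem~\ref{thm:main}. Then
$F_3(t,e_1)$ is a multiple of $e_1$, by~(b). The quadratic part
of~\eqref{eq:residual} shows that $y(t):=h(t,e_1)$ satisfies
$\dot y-Ay+F_3(t,e_1)=\iota\varphi$. The second component $\iota u$ of $y$
therefore satisfies $\partial_tu+\partial_xu=\varphi(x)$, with
$u(t,0)=u(t,1)=0$. Integration along $x=t$ gives $\int\varphi=0$, a
contradiction.
\end{example}

\begin{example}[An order of summation is needed]\label{ex:order}
This is an instance of the classical fact that tensor products of unconditional
bases may be conditional~\cite{GG}. Divide $\N$ into consecutive blocks $B_m$
of size $4^m$, and let $V_k$ be the weighted $\ell^2$ space with
$\|e_j\|_{V_k}=m^{k-1}$ for $j\in B_m$. Let $H$ act on the $m$th block by the
symmetric orthogonal matrix
$2^{-m}\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)^{\otimes2m}$,
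at least half of whose entries are positive. Take $A=0$ and
$f(v)=(v,Hv)_{V_1}e_1$. No term is removed, so $F_3=f$, both here and
in~\cite{HR}.

At $v=2^{-m}\sum_{j\in B_m}e_j$, the monomials from $B_m$ with positive
coefficients add up to a vector of norm at least $2^{m-1}$, whereas
$\|v\|_{V_k}=m^{k-1}$. So the finite subsums of the series for $F_3$ are
unbounded in every $\Pol^2(V_k,V_l)$.
\end{example}

\begin{example}[Estimates for solutions are a separate question]
Like \cite[Theorem~2.17]{HR}, Theorem~\ref{thm:main} concerns the form of the
transformed equation. We do not claim the decay estimates for its solutions
stated in \cite[Proposition~2.9]{HR} and included in the informal
\cite[Theorem~1.1]{HR}. They require further hypotheses when the nonlinearity
loses derivatives. Indeed, on $V_k=S^{k-1}$ the map
$F(v)=v_1\sum_{j\ge2}jv_je_j$ separates invariant subspaces, and
$\dot X=AX+F(X)$ has the solutions
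$\varepsilon e_1+\eta e^{(j\varepsilon-1)t}e_j$. Choose $\varepsilon>0$ small,
then $j>1/\varepsilon$, and then $\eta>0$ small. On a bounded time interval the
solution stays in any prescribed neighbourhood of zero, yet its stable
component grows.
\end{example}

\end{document}
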